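\documentclass[11pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}

\title{Very stable Higgs bundles of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

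\begin{document}
\maketitle

\begin{abstract}
We study the fixed components of the scaling action on the moduli space of Higgs bundles over a curve of genus at least two. Hausel and Hitchin call such a component very stable if the upward flow from one of its points contains no other nilpotent Higgs bundle. We give a necessary and sufficient numerical condition for a component of type $(p,q)$ to be very stable. It holds on every curve, in all ranks and in all degrees.

It follows that very stable components of type $(p,q)$ exist exactly when neither of $p,q$ exceeds twice the other. This contradicts an earlier assertion that there are none in rank above three. It also gives, in every rank, the multiplicities of some components of the global nilpotent cone whose Higgs field is nonzero with square zero.

Finally, we obtain the complete list of very stable components in rank four, where Hausel and Hitchin had no conjectural answer.
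\end{abstract}

\tableofcontents

\chapter*{Preface}

In \cite{Lau}, Laumon proved that the nilpotent Higgs bundles on a curve form a Lagrangian, the global nilpotent cone. He deduced that a general vector bundle carries no nonzero nilpotent Higgs field. In Drinfeld's terminology, it is \emph{very stable}.

Hausel and Hitchin \cite{HH} extended this notion to all stable fixed points of the scaling action on Higgs fields. Such a point is a chain
\[
E=E_0\oplus\dots\oplus E_\ell,\qquad \phi(E_{i-1})\subset E_i\otimes K,
\]
whose \emph{type} is the list of ranks of the $E_i$ and whose \emph{length} is $\ell+1$. It is very stable if no other nilpotent Higgs bundle tends to it as the Higgs field is scaled to zero. A component of the fixed locus is \emph{very stable} if it contains such a point, and \emph{wobbly} otherwise.

The distinction matters because fixed components label the irreducible components of the nilpotent cone. The multiplicities of the latter are largely unknown \cite{BF}, but for a very stable component they can be read off from a tangent space. The cases decided in \cite{Lau,HH} are these.
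\begin{enumerate}
\item The component of type $(n)$ is very stable.
\item All components of type $(1,\dots,1)$ are very stable.
\item Some components of type $(1,2)$, and all those of type $(1,3)$, are wobbly.
\end{enumerate}
Hausel and Hitchin conjectured that the other components of type $(1,2)$ are very stable. They remarked that in rank four they had not even a conjectural answer to the following question.

\begin{question}
Which fixed components are very stable?
\end{question}

We answer it for all components of length two, and for all components in rank four. Throughout, $g\ge2$ is the genus, $\gamma=g-1$, $d_i=\deg E_i$, and $n$ and $d$ are the rank and degree of $E$.

\begin{maintheorem}\label{main:A}
(Theorem~\ref{thm:criterion})
A fixed component of type $(p,q)$ is wobbly if and only if there are integers $a$ and $c$, with $1\le a\le\min(p,q)$, such that $u=ad_0-pc$ and $v=qc-ad_1$ satisfy
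\[
u\ge-a^2\gamma,\qquad v\ge-a^2\gamma,\qquad u+v>a(a+1)\gamma .
\]
\end{maintheorem}

For each $a$ only one value of $c$ has to be tested. The integrality of $c$ has a real effect. Among coprime degrees in a fixed rank, the number of very stable components of a given type can vary (Example~\ref{eg:sixteen}).

\begin{maintheorem}\label{main:B}
(Theorem~\ref{thm:existence})
A very stable component of type $(p,q)$ exists in some degree if and only if $\max(p,q)\le2\min(p,q)$. A very stable component of length two exists in rank $n$ and degree $d$ whenever $n\nmid d$. The corresponding component of the nilpotent cone has multiplicity
\[
2^{-(pq\gamma+qd_0-pd_1)}\prod_{i=2}^{n}i^{(2i-1)\gamma}.
\]
\end{maintheorem}

The closest earlier work is Pe\'on-Nieto's study \cite{PN} of length two components. It asserts that all of them are wobbly when $n>3$, and Theorem~\ref{main:B} contradicts this. In Section~\ref{s:other} we therefore check the first disputed type, $(2,2)$, by a separate parameter count.

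\begin{maintheorem}\label{main:C}
(Theorem~\ref{thm:four})
In rank four, the very stable components are those of types $(4)$ and $(1,1,1,1)$, together with those of
\begin{itemize}
\item type $(2,2)$ with $d_0-d_1\le2\gamma$;
\item type $(1,2,1)$ with $2d_0-d_1\le\gamma$ and $d_1-2d_2\le\gamma$;
\item type $(1,1,2)$ with $d_0-d_1=2\gamma$ and $2d_0-d_2\le3\gamma$;
\item type $(2,1,1)$ with $d_1-d_2=2\gamma$ and $d_0-2d_2\le3\gamma$.
\end{itemize}
\end{maintheorem}

In Chapter~\ref{ch:higgs} we reduce Theorem~\ref{main:A} to deciding whether a general chain admits a nonzero $\psi:E_1\to E_0\otimes K$ with $\phi\psi$ nilpotent. Chapter~\ref{ch:count} collects the parameter counts that we need.

In Chapter~\ref{ch:witness} we sort the pairs $(\phi,\psi)$ by the ranks and degrees of their iterated images. The resulting bound for the dimension of a stratum contains an error term, which can have either sign. The main step is to show that this error is made up for by raising the degree of the image of $\psi$ as far as a general bundle allows.

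Chapter~\ref{ch:cases} derives Theorems~\ref{main:B} and~\ref{main:C}. We do not treat chains of length at least three in rank at least five.

\chapter{Background on Higgs bundles}\label{ch:higgs}

This chapter recalls upward flows and locates the nilpotent points on a general one.

\section{Notation}\label{s:notation}

Fix a smooth connected complex projective curve of genus $g=\gamma+1\ge2$, with canonical bundle $K$. Sheaves are coherent, and we omit the sign $\otimes$ when twisting by a line bundle. The \emph{class} $[X]$ of a sheaf is the pair $(\rk X,\deg X)$, and its slope is $\mu(X)=\deg X/\rk X$. The Euler form is
\[
\chi(X,Y)=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)=\rk X\deg Y-\rk Y\deg X-\gamma\rk X\rk Y .
\]
It is unchanged when $X$ and $Y$ are twisted by the same line bundle, and it satisfies
\begin{equation}\label{eq:euler}
\chi(X,YK^2)+\chi(Y,X)=2\gamma\rk X\rk Y .
\end{equation}

We count parameters on stacks, using two standard facts (see \cite{Lau,GHS}).
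\begin{itemize}
\item The sheaves $X$ of a given class form a smooth irreducible stack of dimension $-\chi(X,X)$. In positive rank its general point is a stable bundle.
\item The stack of exact sequences $0\to X\to M\to Y\to0$ is smooth and surjective over the stack of pairs $(X,Y)$. Its fibres $[\Ext^1(Y,X)/\Hom(Y,X)]$ are irreducible of dimension $-\chi(Y,X)$.
\end{itemize}
A \emph{very general} point is one outside countably many proper closed substacks.

\section{Fixed points and upward flows}

Let $\cM$ be the moduli space of stable Higgs bundles $(E,\Phi)$ of rank $n$ and degree $d$. It is smooth and quasi-projective. Its symplectic form $\omega$ has weight one for the action $t\cdot(E,\Phi)=(E,t\Phi)$ of $\CC^\times$. The nilpotent cone $\Lambda\subset\cM$ is the zero fibre of the Hitchin map, and it is isotropic \cite{Lau}. The following facts can be found in \cite[\S\S2--3]{HH}.

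Let $F$ be a component of the fixed locus, and let $x=(\bigoplus E_i,\phi)$ be a point of $F$. Write $\phi_i:E_{i-1}\to E_iK$ for the components of $\phi$, which are nonzero by stability. Put $\g_j=\bigoplus_i\mathcal Hom(E_i,E_{i+j})$. The weight $w$ subspace of $T_x\cM$ is
\[
T_w=\HH^1(C_w),\qquad C_w=\Big(\g_{-w}\xrightarrow{\ [\,\cdot\,,\phi]\ }\g_{1-w}K\Big),
\]
and $\omega$ pairs $T_w$ perfectly with $T_{1-w}$. Since $x$ is simple, the groups $\HH^0(C_w)$ and $\HH^2(C_w)$ vanish, except for $\HH^0(C_0)\cong\HH^2(C_1)\cong\CC$. Hence
\begin{equation}\label{eq:weights}
\dim T_w=-\chi(C_w)\qquad(w\ge2).
\end{equation}
The stack of stable chains with given ranks and degrees is a $\CC^\times$-gerbe over a union of fixed components. It has pure dimension $\dim T_0-1=-\chi(C_0)$.

The \emph{upward flow} from $x$ is $W_x=\{y\in\cM\mid\lim_{t\to0}t\cdot y=x\}$. By \cite[Theorem 4.1]{BB}, the union of the $W_x$ over $x\in F$ is, Zariski locally on $F$ and equivariantly, a product with fibre $\bigoplus_{w\ge1}T_w$. The point $x$ is very stable if $W_x\cap\Lambda=\{x\}$ as a set.

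Let $m_F$ be the multiplicity of $\Lambda$ along the closure of $\{y\mid\lim_{t\to\infty}t\cdot y\in F\}$.

\begin{theorem}\label{thm:HH}
\cite[Theorem 5.2]{HH} If $F$ is very stable, then
\[
m_F=\prod_{i=2}^n i^{(2i-1)\gamma}\Big/\prod_{w\ge2}w^{\dim T_w}.
\]
\end{theorem}

\section{Discarding weight one}

Let $W_x'\subset W_x$ be the common zero locus of the functions of weight one. Thus $W_x'\cong\bigoplus_{w\ge2}T_w$. The next argument is Laumon's proof that very stable bundles exist, applied to an arbitrary fixed component.

\begin{proposition}\label{prop:weightone}
For general $x\in F$, the set $W_x\cap\Lambda$ is contained in $W_x'$.
\end{proposition}

\begin{proof}
Trivialize the upward flows over a dense open set $U\subset F$ having \'etale coordinates $z_i$. Let $s_j$ be linear coordinates on $T_1$. The restriction of $\omega$ to $U\times\bigoplus_{w\ge1}T_w$ has weight one, so it is of the form
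\[
\sum_{i,j}f_{ij}(z)\,ds_j\wedge dz_i+\sum_js_j\beta_j ,
\]
where the $\beta_j$ are $2$-forms on $U$. The matrix $(f_{ij})$ describes the pairing of $T_1$ with $T_0$, so it is invertible. Contracting with the vector field of the $\CC^\times$-action gives
\[
\theta=\sum_{i,j}f_{ij}(z)\,s_j\,dz_i .
\]

Let $Z$ be an irreducible component of the intersection of $\Lambda$ with $U\times\bigoplus_{w\ge1}T_w$. It is $\CC^\times$-invariant. It is also isotropic, as a subvariety of an isotropic variety \cite[Proposition 1.3.30]{CG}. Therefore $\theta$ vanishes on its smooth locus. If $Z$ dominates $U$, the $dz_i$ are linearly independent at a general point of $Z$, so every $s_j$ vanishes on $Z$. The finitely many other components do not meet $W_x$ for general $x$.
\end{proof}

When $x$ has length at most three, $W_x'$ can be written down. For $\xi\in T_2$ choose a Dolbeault representative, depending linearly on $\xi$:
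\[
\eta\in\Omega^{0,1}(\g_{-2}),\qquad\psi\in\Omega^0(\g_{-1}K),\qquad\bar\partial\psi+[\eta,\phi]=0 .
\]
Let $\zeta\in T_3=H^0(\g_{-2}K)$. Because $\g_j=0$ for $j\le-3$, the pair
\[
y(\xi,\zeta)=(\bar\partial_E+\eta,\ \phi+\psi+\zeta)
\]
is a Higgs bundle.

\begin{lemma}\label{lem:chart}
If $x$ has length at most three, then $y$ is an isomorphism $T_2\oplus T_3\to W_x'$. In particular, if $x$ has length two, the points of $W_x'\cap\Lambda$ other than $x$ correspond to the nonzero maps $\psi:E_1\to E_0K$ with $\phi\psi$ nilpotent.
\end{lemma}

\begin{proof}
Conjugation by the automorphism acting as $t^{-i}$ on $E_i$ identifies $t\cdot y(\xi,\zeta)$ with $y(t^2\xi,t^3\zeta)$. Since stability is open, $y(\xi,\zeta)$ is stable and lies in $W_x$. So $y$ is an equivariant holomorphic map from a vector space with weights in $\{2,3\}$ to one with weights in $\{1,2,3\}$. Such a map is linear, and the derivative of $y$ at the origin is the inclusion of $T_2\oplus T_3$.

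In length two we have $\eta=\zeta=0$ and $(\phi+\psi)^2=\psi\phi\oplus\phi\psi$. Either summand is nilpotent if and only if the other is.
\end{proof}

\chapter{Counting parameters}\label{ch:count}

The results of this chapter are known. We include the short proofs of those that enter the main estimate.

\section{General bundles}

\begin{lemma}\label{lem:lange}
\cite{Lan} Let $E$ be a very general bundle of rank $r$. Every subsheaf $B\subset E$ satisfies $\chi(B,E/B)\ge0$. Equivalently, with $b=\rk B$,
\begin{equation}\label{eq:lange}
\deg B\le b\,\mu(E)-\gamma\,b(r-b)/r .
\end{equation}
\end{lemma}

\begin{proof}
For each class of $B$, the pairs $B\subset E$ form a stack of dimension $-\chi(E,E)+\chi(B,E/B)$. If $\chi(B,E/B)<0$, it cannot dominate the stack of bundles $E$.
\end{proof}

\begin{lemma}\label{lem:maps}
The maps of sheaves $X\to Y$ whose kernel $N$, image $I$ and cokernel $Q$ have prescribed classes form a stack of dimension
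\[
-\chi(X,X)-\chi(Y,Y)+\chi(X,Y)-\chi(N,Q).
\]
\end{lemma}

\begin{proof}
Such a map consists of $N$, $I$, $Q$, an extension of $I$ by $N$, and an extension of $Q$ by $I$. The dimension is therefore
\[
-\chi(N,N)-\chi(I,I)-\chi(Q,Q)-\chi(I,N)-\chi(Q,I).
\]
Now use $[X]=[N]+[I]$ and $[Y]=[I]+[Q]$.
\end{proof}

\begin{lemma}\label{lem:hirsch}
(Hirschowitz \cite{Hi}; see also \cite{RT}.) Let $(E,E')$ be a general pair of bundles. If $\chi(E,E')\ge0$, then $\Ext^1(E,E')=0$. If $\chi(E,E')>0$, then a general map $E\to E'$ has generic rank $\min(\rk E,\rk E')$.
\end{lemma}

\begin{proof}
By openness we may take the pair to be very general. By Lemma~\ref{lem:maps}, the nonzero maps $E\to E'$ with given classes of $N,I,Q$ form a set of dimension at most $\chi(E,E')-\chi(N,Q)$.

For maps of maximal rank, either $N=0$ or $Q$ is torsion, so $\chi(N,Q)\ge0$. For the others, $N$, $I$ and $Q$ have positive rank. Lemma~\ref{lem:lange} then gives $\mu(I)-\mu(N)\ge\gamma$ and $\mu(Q)-\mu(I)\ge\gamma$, so $\chi(N,Q)>0$. Both claims follow, since $\dim\Hom(E,E')\ge\chi(E,E')$.
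\end{proof}

\section{Factorizations}

The next lemma is the step by which nilpotent endomorphisms are built up from their images. Counts of this kind go back to \cite{Lau}, and were developed for twisted quiver sheaves by Mozgovoy and Schiffmann \cite{MS}.

\begin{lemma}\label{lem:factor}
Fix a map of sheaves $f:X\to Y$. The factorizations of $f$ as an injection $X\to M$ followed by a surjection $M\to Y$, with $M$ of a given class, form a stack of dimension at most $-\chi([M]-[X],[M]-[Y])$.
\end{lemma}

\begin{proof}
Let $N$, $I$ and $Q$ be the kernel, image and cokernel of $f$. Given a factorization, the sheaf $G=M/X$ surjects onto $Q$, with kernel $R$ say. As an extension of the fixed sheaf $Q$, it depends on
\[
-\chi(R,R)-\chi(Q,R)=-\chi(G,R)
\]
parameters.

Fix $G\to Q$ and put $P=Y\times_QG$. This contains $I$, with quotient $G$. The natural map $M\to P$ is surjective with kernel $N$, and the preimage of $I$ is $X$. What remains to be chosen is thus an extension of $P$ by $N$, together with an identification of its restriction to $I$ with $X$. If one such choice exists, Baer difference identifies the stack of all of them with the stack of extensions of $G$ by $N$. This has dimension $-\chi(G,N)$. Finally, $[R]+[N]=[M]-[Y]$.
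\end{proof}

\section{General chains of length two}

Fix ranks $p\le q$ and degrees $d_0,d_1$, and put
\[
\Delta=qd_0-pd_1 .
\]
A stable chain has $\Delta>0$, because $E_1$ is invariant. Let $\cT$ be the stack of chains $\phi:E_0\to E_1K$ with these invariants in which $\phi$ is injective. It is open in the stack of exact sequences
\[
0\to E_0\to E_1K\to G_0\to0 .
\]
So it is irreducible, and at its general point $(E_0,G_0)$ is a general pair of sheaves.

\begin{lemma}\label{lem:injective}
(cf.\ \cite{BGG}) Let $F$ be a fixed component with these invariants. Then a general point of $F$ is a general point of $\cT$.
\end{lemma}

\begin{proof}
Take a stable chain in which $\phi$ has kernel $N\ne0$. Its cokernel $Q$ has positive rank, since $p\le q$. Now $N$ is an invariant subsheaf of $E$, and $QK^{-1}$ is the quotient of $E$ by an invariant subsheaf. Hence $\mu(N)<\mu(E)<\mu(Q)-2\gamma$, and so $\chi(N,Q)>0$. By Lemma~\ref{lem:maps}, such chains depend on fewer than $-\chi(C_0)$ parameters. Therefore $\phi$ is injective at a general point of $F$. The stable chains in $\cT$ are then a nonempty open substack of an irreducible stack.
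\end{proof}

We use the following existence theorem only to produce examples. It is the case $\alpha=2g-2$ of the existence theorem for $\alpha$-stable triples.

\begin{theorem}\label{thm:BGG}
\cite[Theorem A]{BGG} If $p\le q$ and $0<\Delta<p(p+q)\gamma$, then there is a stable fixed point of type $(p,q)$ and degrees $(d_0,d_1)$.
\end{theorem}

\chapter{Witnesses to wobbliness}\label{ch:witness}

We now prove Theorem~\ref{main:A}.

\section{Setup}

Let $F$ be a fixed component of type $(p,q)$ and degrees $(d_0,d_1)$. For integers $a,c$ put
\[
u=u(a,c)=ad_0-pc,\qquad v=v(a,c)=qc-ad_1 .
\]

\begin{definition}
A \emph{witness} for $F$ is a pair $(a,c)$ such that $1\le a\le\min(p,q)$, both $u$ and $v$ are at least $-a^2\gamma$, and $u+v>a(a+1)\gamma$.
\end{definition}

If $A$ is a sheaf of rank $a$ and degree $c-a\gamma$, then
\begin{equation}\label{eq:uv}
\begin{aligned}
u&=\chi(A,E_0),& u+a^2\gamma&=\chi([A],[E_0]-[A]),\\
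v&=\chi(E_1,AK),\qquad& v+a^2\gamma&=\chi([E_1]-[AK],[AK]).
\end{aligned}
\end{equation}
So the lower bounds on $u$ and $v$ are the conditions that Lemma~\ref{lem:lange} imposes on a subsheaf $A$ of $E_0$ and a quotient $AK$ of $E_1$.

Dualizing Higgs bundles preserves very stability. It replaces $(p,q,d_0,d_1)$ by $(q,p,-d_1,-d_0)$, and then $c\mapsto-c$ exchanges $u$ and $v$. \emph{We therefore assume $p\le q$ throughout this chapter.} The largest $c$ with $u(a,c)\ge-a^2\gamma$ is
\[
c_a=\lfloor a(d_0+a\gamma)/p\rfloor .
\]

\begin{lemma}\label{lem:normal}
If $(a,c)$ is a witness, then so is $(a,c_a)$. The pair $(p,c_p)$ is a witness if and only if $\Delta>p(2p+1-q)\gamma$.
\end{lemma}

\begin{proof}
Raising $c$ by one raises $v$ by $q$, and raises $u+v$ by $q-p\ge0$. For the second claim, $c_p=d_0+p\gamma$ gives $u=-p^2\gamma$ and $v=\Delta+pq\gamma>0$.
\end{proof}

\begin{example}\label{eg:oneq}
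Let $p=1$. A witness exists exactly when $\Delta>(3-q)\gamma$. For $q\ge3$ this always holds. For $q=2$ it reads $2d_0-d_1>\gamma$, which is the threshold conjectured in \cite[\S5]{HH}.
\end{example}

\section{From a witness to a nilpotent field}

Hausel and Hitchin detect wobbliness by comparing weight spaces with the Hitchin base. We make the comparison on the maps of bounded rank.

\begin{proposition}\label{prop:sufficient}
If $F$ has a witness, then no point of $F$ is very stable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normal} we may take the witness to be $(a,c)$ with $c=c_a$. Let $D_a\subset\Hom(E_1,E_0K)$ be the closed cone of maps of rank at most $a$. We claim that
\begin{equation}\label{eq:cone}
\dim D_a\ge u+v+a^2\gamma
\end{equation}
for every pair of bundles $(E_0,E_1)$ of the given classes. The projectivized cones form a proper family over the irreducible stack of pairs. By semicontinuity, it suffices to treat a general pair. Below, $A$ has rank $a$ and degree $c-a\gamma$.

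Suppose first that $v>0$. Consider the data of a bundle $E_1$, an exact sequence of bundles $0\to A\to E_0\to B\to0$, and a map $E_1\to AK$ of rank $a$, subject to
\[
\Ext^1(A,B)=\Ext^1(E_1,AK)=0 .
\]
When $a=p$ we have $\deg A=d_0$, and $B=0$. By \eqref{eq:uv} and Lemma~\ref{lem:hirsch}, such data exist. By the two vanishing conditions, their stack is smooth over the stack of pairs $(E_0,E_1)$, of relative dimension
\[
\chi(A,B)+\chi(E_1,AK)=u+a^2\gamma+v .
\]
Each fibre injects into $D_a$, because $AK$ is the saturation of the image of $E_1\to E_0K$. This proves \eqref{eq:cone} in this case.

If $v\le0$, then $u>0$, and so $a<p\le q$. We use instead an exact sequence of bundles $0\to B\to E_1\to AK\to0$ and an injection $A\to E_0$, subject to $\Ext^1(B,AK)=\Ext^1(A,E_0)=0$. These data exist for the same reasons. Their stack is smooth of relative dimension $(v+a^2\gamma)+u$, and $AK$ is recovered as the image of $E_1\to E_0K$. So \eqref{eq:cone} holds again.

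Now let $(E_0,E_1,\phi)$ be any point of $F$, and consider
\[
D_a\to\bigoplus_{i=1}^aH^0(K^{2i}),\qquad\psi\mapsto\big(\tr{\textstyle\bigwedge^i}(\phi\psi)\big)_{1\le i\le a}.
\]
The target has dimension $\sum_{i=1}^a(4i-1)\gamma=(2a^2+a)\gamma$. By \eqref{eq:cone}, the source has larger dimension, and each of its components contains the origin. Hence some nonzero $\psi$ maps to zero. Since $\phi\psi$ has rank at most $a$, it is nilpotent, and Lemma~\ref{lem:chart} applies.
\end{proof}

\section{Stratifying by iterated images}

For the converse, consider a point of $\cT$ and a nonzero $\psi:E_1\to E_0K$ such that $\Theta=\phi\psi$ is nilpotent. Put $M_0=E_1K$ and $M_1=\phi(E_0)\cong E_0$, so that $\Theta$ maps $M_0$ into $M_1K^2$. Define
\[
M_0\supset M_1\supset M_2\supset\cdots\qquad\text{by}\qquad M_{j+2}K^2=\Theta(M_j).
\]
These sheaves vanish for large $j$. Put $G_j=M_j/M_{j+1}$, and note that $\Theta$ induces surjections
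\begin{equation}\label{eq:onto}
G_j\twoheadrightarrow G_{j+2}K^2 .
\end{equation}

We regard $A=M_2$ as a subsheaf of $E_0$, so that $AK$ is the image of $\psi$. Write its class as $(a,c-a\gamma)$, where $1\le a\le p$. We also put
\[
\Sigma=\sum_{j\ge1}\chi(G_j,G_{j+1}K^2).
\]
Prescribing the classes of all the $M_j$ divides the quadruples $(E_0,E_1,\phi,\psi)$ into countably many \emph{strata}. The numbers $a$, $c$ and $\Sigma$ are constant on each stratum.

\begin{proposition}\label{prop:stratum}
Every stratum $\cZ$ satisfies
\[
\dim\cZ-\dim\cT\le u(a,c)+v(a,c)-a(a+1)\gamma-\Sigma .
\]
\end{proposition}

\begin{proof}
Let $\cZ_j$ be the stack of filtered sheaves $M_j\supset M_{j+1}\supset\cdots$ of the prescribed classes, with a map $\Theta:M_j\to M_jK^2$ such that $\Theta(M_i)=M_{i+2}K^2$ for all $i\ge j$. It is a point for large $j$, and $\cZ$ is open in $\cZ_0$.

A fibre of the restriction map $\cZ_j\to\cZ_{j+1}$ consists of factorizations
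\[
M_{j+1}\hookrightarrow M_j\twoheadrightarrow M_{j+2}K^2
\]
of a given map. Applying Lemma~\ref{lem:factor} for each $j$, we obtain
\[
\dim\cZ\le\sum_{j\ge0}\big(\chi(G_j,M_{j+2}K^2)-\chi(G_j,M_j)\big).
\]
On the other hand,
\[
\dim\cT=-\chi(G_0,M_0)-\chi(M_1,M_1)=-\chi(G_0,M_0)-\sum_{j\ge1}\chi(G_j,M_1).
\]
Subtracting and expanding in the classes of the $G_j$ gives
\begin{equation}\label{eq:difference}
\dim\cZ-\dim\cT\le\chi(G_0,AK^2)+\sum_{1\le i<j}\big(\chi(G_i,G_jK^2)+\chi(G_j,G_i)\big)-\Sigma .
\end{equation}

By \eqref{eq:euler} and \eqref{eq:uv}, the first term is
\[
\chi(E_1K,AK^2)-\chi(E_0,AK^2)=v+u-2ap\gamma .
\]
Put $r_j=\rk G_j$, so that $r_1=p-a$ and $\sum_{j\ge2}r_j=a$. By \eqref{eq:euler}, the middle sum in \eqref{eq:difference} is
\[
2\gamma\sum_{1\le i<j}r_ir_j=\gamma\Big(p^2-(p-a)^2-\sum_{j\ge2}r_j^2\Big)\le\gamma(2ap-a^2-a).
\]
Adding these two contributions proves the proposition.
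\end{proof}

If $\Sigma$ were always nonnegative, a stratum dominating $\cT$ would give the last inequality in the definition of a witness at once. This already fails in rank three.

\begin{example}\label{eg:negative}
In type $(1,2)$ we have $M_3=0$ and $G_2=A$. The sheaf $G_1=E_0/A$ is torsion of length $c_1-c$, so $\Sigma=-(c_1-c)$. The loss is exactly the amount by which $u+v$ grows when $c$ is replaced by $c_1$.
\end{example}

\section{Controlling the error term}

We show that the loss is never greater than this example suggests. By Lemma~\ref{lem:normal}, we only need to do so when
\begin{equation}\label{eq:range}
\Delta\le p(2p+1-q)\gamma .
\end{equation}
Put $\mu_0=d_0/p$.

\begin{lemma}\label{lem:generic}
Assume \eqref{eq:range}. A very general point of $\cT$ has the following properties.
\begin{enumerate}
\item[(i)] Both $E_0$ and $E_1$ satisfy the conclusion of Lemma~\ref{lem:lange}.
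\item[(ii)] Every quotient $Y$ of $G_0$ satisfies $\deg Y\ge(\mu_0+3\gamma)\rk Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(E_0,G_0)$ is very general, which gives (i) for $E_0$. We have $\Ext^1(E_0,G_0)=0$. If $p=q$, this holds because $G_0$ is torsion. If $p<q$, it follows from Lemma~\ref{lem:hirsch}, since
\[
\chi(E_0,G_0)=p(p+q)\gamma-\Delta\ge0 .
\]
The map from $\cT$ to the stack of bundles $E_1$ is therefore smooth at a general point. So it is dominant, which gives (i) for $E_1$.

Part (ii) is trivial if $G_0$ is torsion. Otherwise $G_0$ is a stable bundle of rank $q-p$, and \eqref{eq:range} gives
\[
\deg G_0-(q-p)\mu_0=2q\gamma-\Delta/p\ge(3q-2p-1)\gamma\ge3(q-p)\gamma .
\]
So $\mu(G_0)\ge\mu_0+3\gamma$, and (ii) follows from stability.
\end{proof}

\begin{proposition}\label{prop:error}
Suppose that a stratum contains a quadruple whose chain has properties (i) and (ii). Then
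\[
c\le c_a,\qquad v(a,c)\ge-a^2\gamma,\qquad\Sigma\ge-(q-p)(c_a-c).
\]
\end{proposition}

\begin{proof}
The first two inequalities follow from \eqref{eq:uv}, on applying (i) to $A\subset E_0$ and to $\ker\psi\subset E_1$. For the third we use the additive function
\[
\lambda(S)=(\mu_0+2\gamma)\rk S-\deg S .
\]

\emph{Step 1: every subsheaf $S\subset G_1=E_0/A$ satisfies $\lambda(S)\ge c-c_a$.}
Let $B\subset E_0$ be the preimage of $S$. Put $\sigma=\rk S$, $b=a+\sigma$, and
\[
e=c_a-a\gamma=\lfloor a\mu_0-\gamma\,a(p-a)/p\rfloor .
\]
Since $\deg B=\deg S+c-a\gamma$, the claim says that
\[
\deg B-e\le(\mu_0+2\gamma)\sigma .
\]
If $\sigma=0$, this is \eqref{eq:lange} together with the integrality of $\deg B$. If $\sigma\ge1$, then \eqref{eq:lange} gives
\[
\deg B-e<\sigma\mu_0+\gamma\sigma\,\frac{a+b-p}{p}+1\le\sigma\mu_0+\gamma\sigma+1\le(\mu_0+2\gamma)\sigma .
\]

\emph{Step 2: pairing the terms of $\Sigma$.}
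For $k\ge1$ put
\[
X_k=G_{2k-1}K^{2k-2},\qquad Y_k=G_{2k}K^{2k}.
\]
By \eqref{eq:onto} there are surjections
\[
G_1=X_1\twoheadrightarrow X_2\twoheadrightarrow\cdots,\qquad G_0\twoheadrightarrow Y_1\twoheadrightarrow Y_2\twoheadrightarrow\cdots .
\]
The terms $j=2k-1$ and $j=2k$ of $\Sigma$ are $\chi(X_k,Y_k)$ and $\chi(Y_k,X_{k+1}K^2)$. By \eqref{eq:euler}, the second is at least $-\chi(X_{k+1},Y_k)$. Let $S_k$ be the kernel of $X_1\to X_{k+1}$, so that $0=S_0\subset S_1\subset\dots\subset G_1$. Then
\[
\Sigma\ge\sum_{k\ge1}\chi(S_k/S_{k-1},Y_k).
\]

\emph{Step 3: summation by parts.}
Put $y_k=\rk Y_k$. These numbers are nonincreasing and eventually zero, and $y_1\le q-p$. By (ii) and the formula for the Euler form, $\chi(P,Y_k)\ge y_k\lambda(P)$ for every sheaf $P$. Hence
\[
\Sigma\ge\sum_{k\ge1}y_k\big(\lambda(S_k)-\lambda(S_{k-1})\big)=\sum_{k\ge1}(y_k-y_{k+1})\lambda(S_k).
\]
By Step 1, the last sum is at least $y_1(c-c_a)$. As $c\le c_a$, this is at least $(q-p)(c-c_a)$.
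\end{proof}

\section{The criterion}

\begin{theorem}\label{thm:criterion}
A fixed component of length two is wobbly if and only if it has a witness.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:sufficient}. Conversely, let $F$ be wobbly. If \eqref{eq:range} fails, then $(p,c_p)$ is a witness, so assume that it holds.

By Proposition~\ref{prop:weightone} and Lemmas~\ref{lem:chart} and~\ref{lem:injective}, a general point of $\cT$ admits a nonzero $\psi$ with $\phi\psi$ nilpotent. There are only countably many strata, so one of them, $\cZ$, dominates $\cT$. Its nonempty fibres are invariant under scaling $\psi$, and therefore $\dim\cZ\ge\dim\cT+1$.

The image of $\cZ$ contains a dense open substack, and hence a point as in Lemma~\ref{lem:generic}. Propositions~\ref{prop:stratum} and~\ref{prop:error} now give
\[
\begin{aligned}
1&\le u(a,c)+v(a,c)+(q-p)(c_a-c)-a(a+1)\gamma\\
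&=u(a,c_a)+v(a,c_a)-a(a+1)\gamma .
\end{aligned}
\]
Moreover $u(a,c_a)\ge-a^2\gamma$ by the definition of $c_a$, and $v(a,c_a)\ge v(a,c)\ge-a^2\gamma$. So $(a,c_a)$ is a witness.
\end{proof}

\chapter{Case studies}\label{ch:cases}

We first extract from the criterion two bounds that involve no rounding. We then examine equal ranks, where rounding matters, and finish with rank four.

\section{Case 1: Which types occur}

\begin{corollary}\label{cor:bounds}
Let $F$ have type $(p,q)$ with $p\le q$.
\begin{enumerate}
\item[(i)] If $\Delta>p(2p+1-q)\gamma$, then $F$ is wobbly. This is always so when $q>2p$.
\item[(ii)] If $q\le2p$ and $\Delta\le(3p-q)\gamma$, then $F$ is very stable.
\end{enumerate}
In particular, a component of type $(p,2p)$ is very stable if and only if $2d_0-d_1\le\gamma$.
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:normal}. For (ii), note that $qu+pv=a\Delta$. If $a\ge1$ and $u\ge-a^2\gamma$, then
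\[
p(u+v)=a\Delta-(q-p)u\le a\gamma\big(3p-q+(q-p)a\big)=pa(a+1)\gamma-a(a-1)(2p-q)\gamma .
\]
So $u+v\le a(a+1)\gamma$, and there is no witness.
\end{proof}

\begin{theorem}\label{thm:existence}
A very stable component of type $(p,q)$ exists in some degree if and only if $\max(p,q)\le2\min(p,q)$. If $n\nmid d$, then $\cM$ has a very stable component of length two. Every very stable component $F$ of type $(p,q)$ satisfies
\[
m_F=2^{-(pq\gamma+qd_0-pd_1)}\prod_{i=2}^ni^{(2i-1)\gamma}.
\]
\end{theorem}

\begin{proof}
Necessity in the first claim is Corollary~\ref{cor:bounds}(i). If $p\le q\le2p$ and $1\le\Delta\le p$, then a component with these invariants exists by Theorem~\ref{thm:BGG}. It is very stable by Corollary~\ref{cor:bounds}(ii). We can always choose degrees with $\Delta=\gcd(p,q)$, which proves sufficiency.

Now fix $d$ with $n\nmid d$. If $n=2p+1$, then $\Delta$ runs through the integers congruent to $-pd$ modulo $n$ in type $(p,p+1)$, and through those congruent to $pd$ in type $(p+1,p)$. Since $p$ is prime to $n$, one of these classes meets $[1,p]$. Duality preserves $\Delta$, so the previous paragraph applies. If $n=2p$, take type $(p,p)$ with $d_0-d_1\in\{1,2\}$ of the parity of $d$. For $p=1$ this difference is $1$. Theorem~\ref{thm:BGG} and Corollary~\ref{cor:bounds}(ii) apply again.

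Finally, \eqref{eq:weights} gives $\dim T_2=\chi(E_1,E_0K)=pq\gamma+\Delta$, and there are no higher weights. The formula for $m_F$ follows from Theorem~\ref{thm:HH}.
\end{proof}

\section{Case 2: Equal ranks}

Let $n=2p$. The components of type $(p,p)$ are indexed by positive integers $k=d_0-d_1$ of the same parity as $d$. They exist for all such $k<n\gamma$, by Theorem~\ref{thm:BGG}. Here
\[
2u=ak+(ad-nc),\qquad 2v=ak-(ad-nc),
\]
so the criterion asks how well $d/n$ is approximated by fractions $c/a$.

\begin{corollary}\label{cor:equal}
The component indexed by $k$ is wobbly if and only if there are integers $c$ and $1\le a\le p$ with
\[
(a+1)\gamma<k\qquad\text{and}\qquad|ad-nc|\le a(k+2a\gamma).
\]
In particular:
\begin{enumerate}
\item[(i)] It is very stable if $k\le2\gamma$. The converse holds if $p\le4\gamma+1$, and also if $d=1$.
\item[(ii)] If $d>0$ and $2d^2\le3n\gamma$, it is very stable whenever $k\le d/3$.
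\end{enumerate}
\end{corollary}

\begin{proof}
The displayed conditions restate the definition of a witness. They cannot hold if $k\le2\gamma$. For the converse in (i), take $a=1$ and let $nc$ be a multiple of $n$ nearest to $d$.

In (ii), a witness would satisfy $|ad-nc|<3ak\le ad$. But $0<ad<kd/\gamma\le n/2$, so no multiple of $n$ is nearer to $ad$ than $0$ is.
\end{proof}

Thus in degree one there are exactly $g-1$ very stable components of type $(p,p)$, for every $p$. In suitable coprime degrees, their number is unbounded as $p$ grows.

\begin{example}\label{eg:sixteen}
Take $g=2$ and type $(8,8)$. In degree $1$, only $k=1$ is very stable.

In degree $7$, the value $k=3$ gives $(d_0,d_1)=(5,2)$. A witness would have $a=1$, with $5-8c\ge-1$ and $8c-2\ge-1$. No integer $c$ satisfies both. For $k\ge5$, the pair $(1,0)$ is a witness. So the very stable components in degree $7$ are those with $k=1$ and $k=3$.
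\end{example}

\section{Case 3: Rank four}

\begin{theorem}\label{thm:four}
The very stable components in rank four, and their multiplicities, are as follows.
\begin{center}
\upshape
\begin{tabular}{lll}
\toprule
Type & Very stable exactly when & $m_F$ in that case\\
\midrule
$(4)$ & always & $2^{17\gamma}3^{5\gamma}$\\
$(1,3),\ (3,1)$ & never & \\
$(2,2)$ & $d_0-d_1\le2\gamma$ & $2^{13\gamma-2d_0+2d_1}3^{5\gamma}$\\
$(1,2,1)$ & $2d_0-d_1\le\gamma$ and $d_1-2d_2\le\gamma$ & $2^{12\gamma-d_0+d_2}3^{4\gamma-d_0+d_2}$\\
$(1,1,2)$ & $d_0-d_1=2\gamma$ and $2d_0-d_2\le3\gamma$ & $2^{14\gamma}3^{3\gamma-2d_0+d_2}$\\
$(2,1,1)$ & $d_1-d_2=2\gamma$ and $d_0-2d_2\le3\gamma$ & $2^{14\gamma}3^{3\gamma-d_0+2d_2}$\\
$(1,1,1,1)$ & always & see \cite[Corollary 1.4]{HH}\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The first and last rows are in \cite{Lau,HH}. The rows of length two follow from Corollaries~\ref{cor:bounds}(i) and~\ref{cor:equal}(i). The multiplicities follow from Theorem~\ref{thm:HH} and \eqref{eq:weights}. By duality, it remains to treat the types $(1,1,2)$ and $(1,2,1)$.

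We use the chart $y(\xi,\zeta)$ of Lemma~\ref{lem:chart}, with Higgs field $\Phi=\phi+\psi+\zeta$. Write $\psi_i:E_i\to E_{i-1}K$ for the components of $\psi$, and put
\[
\Psi=\phi_1\psi_1+\psi_2\phi_2:E_1\to E_1K^2 .
\]
This is linear in $\xi$, and it is holomorphic by the cocycle condition. We have
\begin{equation}\label{eq:traces}
\tr\Phi^2=2\tr\Psi,\qquad\tr\Phi^3=3\tr(\zeta\phi_2\phi_1).
\end{equation}
When $\zeta=0$, the field $\Phi$ is nilpotent if and only if $\Psi$ is. When $\xi=0$, it is nilpotent if and only if $\zeta\phi_2\phi_1$ is.

\medskip
\emph{Type $(1,1,2)$.}
Since $\phi_1\ne0$, we have $d_0-d_1\le2\gamma$. By \eqref{eq:weights},
\[
\dim T_2=5\gamma-d_0+d_1,\qquad\dim T_3=2\gamma+2d_0-d_2 .
\]
Consider the linear maps $\xi\mapsto\Psi\in H^0(K^2)$ and $\zeta\mapsto\zeta\phi_2\phi_1\in H^0(K^3)$, whose targets have dimensions $3\gamma$ and $5\gamma$. If $d_0-d_1<2\gamma$ or $2d_0-d_2>3\gamma$, one of them has a kernel at every point of $F$. Then $F$ is wobbly.

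Otherwise $\phi_1$ is an isomorphism. The first map is then surjective, as one sees by taking $\eta=\psi_2=0$, and so it is bijective. The kernel of the second map is $\Hom(R,E_0K)$, where $R$ is the cokernel of $\phi_2:E_1K^{-1}\to E_2$. The chain is just an extension of $R$ by $E_1K^{-1}$. So at a general point of $F$, the sheaf $R$ is a line bundle and $R^{-1}E_0K$ is a general line bundle of degree $2d_0-d_2-2\gamma\le\gamma$. It has no nonzero sections. By \eqref{eq:traces}, $W_x'\cap\Lambda=\{x\}$, and $F$ is very stable by Proposition~\ref{prop:weightone}.

\medskip
\emph{Type $(1,2,1)$.}
If $2d_0-d_1>\gamma$, then $\chi(E_1,E_0K)>3\gamma$. So every point of $F$ admits a nonzero holomorphic $\psi_1$ with $\psi_1\phi_1=0$. Taking $\eta=\psi_2=0$ gives a nonzero nilpotent $\Psi$, and $F$ is wobbly. By duality, the same holds if $d_1-2d_2>\gamma$.

Assume now the two inequalities in the table. Adding them shows that $m=4\gamma-d_0+d_2$ is at least $3\gamma$. The stack of stable chains has pure dimension $-\chi(C_0)=2\gamma+2m$. Let $U\subset E_1$ be the saturation of the image of $\phi_1$, and let $V=\ker\phi_2$. Let $z_i$ be the number of zeros of $\phi_i$. There are two kinds of chain.
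\begin{itemize}
\item If $U=V$, the chain is given by $E_0$, $E_2$, the two zero divisors, and an extension of $E_1/V$ by $U$. The number of parameters is
\[
2\gamma+(z_1+z_2)+(\gamma+m-z_1-z_2)=3\gamma+m<2\gamma+2m .
\]
\item If $U\ne V$, the map $U\to E_1/V$ vanishes on a divisor $D$ of degree $m-z_1-z_2$. The bundle $E_1$ is the fibre product of $U(D)$ and $V(D)$ along an isomorphism of their restrictions to $D$. Choosing $U$, $V$, $D$, this isomorphism and the two zero divisors gives an irreducible family of dimension $2\gamma+2m-z_1-z_2$.
\end{itemize}
So at a general point of $F$ we have $U\ne V$ and $z_1=z_2=0$, and $(U,V,D)$ is general.

Suppose that $y(\xi,\zeta)$ is nilpotent at such a point. Since $\phi_2\phi_1\ne0$, equation \eqref{eq:traces} gives $\zeta=0$. Hence $\Psi$ is nilpotent, and it maps $V$ into $UK^2$. In the generic splitting $E_1=U\oplus V$, its diagonal entries therefore vanish, and so does one off-diagonal entry. Thus $\Psi$ factors through a map
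\[
E_1/U\to UK^2\qquad\text{or}\qquad E_1/V\to VK^2 .
\]
These are sections of general line bundles of degrees $2d_0-d_1$ and $d_1-2d_2$. Both degrees are at most $\gamma$, so $\Psi=0$.

Finally, $\phi_1$ is injective and $\phi_2$ is surjective on every fibre. So $\Psi=0$ implies $\psi=[s,\phi]$ for a smooth $s:E_2\to E_0$. After subtracting a coboundary we have $\psi=0$, and the cocycle condition then forces $\eta=0$. Hence $\xi=0$, and $F$ is very stable by Proposition~\ref{prop:weightone}.
\end{proof}

\section{Relation to other work}\label{s:other}

The Higgs bundles $(E_0\oplus E_1,\phi+\psi)$ are $\mathrm U(p,q)$-Higgs bundles. The idea of testing wobbliness on them is due to Pe\'on-Nieto \cite{PN}, who states that this test suffices for components of length two. Proposition~\ref{prop:weightone} and Lemma~\ref{lem:chart} prove that statement independently. Gonz\'alez and Hausel \cite{GH} study a related notion in type $(1,\dots,1)$.

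We disagree with the further assertion of \cite{PN} that every length two component is wobbly for $n>3$. Here is a check in type $(2,2)$ that does not use Chapter~\ref{ch:witness}.

\begin{example}
Let $\phi$ be injective, so that $\det\phi$ has $m=4\gamma-d_0+d_1$ zeros. The chains form a stack of dimension $4\gamma+2m$.

Suppose that $\psi\ne0$ and that $\phi\psi$ is nilpotent. Then $\psi$ has rank one. Let $A_0K$ be the saturation of its image, let $A_1$ be its kernel, and put $B_i=E_i/A_i$. We obtain nonzero maps
\[
B_0\to B_1K,\qquad B_1\to A_0K,\qquad A_0\to A_1K,
\]
with $m_1$, $m_2$ and $m_3$ zeros, where $m_1+m_3=m$. These line bundles and maps depend on $\gamma+m+m_2$ parameters.

The quadruple is recovered from them and an extension of the chain $(B_0,B_1)$ by the chain $(A_0,A_1)$. The complex governing these extensions has generically surjective differential, so its $\HH^2$ vanishes. The extensions therefore depend on
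\[
-\chi(B_0,A_0)-\chi(B_1,A_1)+\chi(B_0,A_1K)=5\gamma-m_2
\]
parameters, and the total is $6\gamma+m$. Since $\psi$ can be scaled, a general chain admits such a $\psi$ only if $6\gamma+m>4\gamma+2m$. That is, $d_0-d_1>2\gamma$, in agreement with Theorem~\ref{thm:four}.
\end{example}

Rank three has been studied by Pauly and Pe\'on-Nieto, as reported in \cite{PN}, and we do not claim Example~\ref{eg:oneq} as new. The preprint \cite[\S11]{CC} finds the boundary between very stable and wobbly components in a family of chains where the polynomiality test of \cite{HH} detects it. This may overlap with the length three rows of Theorem~\ref{thm:four}. That test cannot decide length two in general. It sees only the dimensions of the weight spaces, and these are the same for the two components with $k=3$ in Example~\ref{eg:sixteen}.

\section*{Index of Notation}

\begin{tabular}{ll}
$\gamma$ & $g-1$\\
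$\chi(X,Y)$ & Euler form of two sheaves\\
$\cM,\ \Lambda$ & moduli space of stable Higgs bundles, its nilpotent cone\\
$F,\ m_F$ & a fixed component, the associated multiplicity in $\Lambda$\\
$T_w$ & weight $w$ part of the tangent space at a fixed point\\
$W_x,\ W_x'$ & upward flow from $x$, its part of weights at least two\\
$\Delta$ & $qd_0-pd_1$\\
$u,\ v$ & $ad_0-pc$ and $qc-ad_1$\\
$c_a$ & $\lfloor a(d_0+a\gamma)/p\rfloor$\\
$\cT$ & stack of injective chains $E_0\to E_1K$\\
$M_j,\ G_j$ & iterated images under $\phi\psi$, their successive quotients\\
$\Sigma$ & the error term $\sum_{j\ge1}\chi(G_j,G_{j+1}K^2)$
\end{tabular}

\end{document}
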